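\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\config}{\mathbf{x}^n}
\newcommand{\cell}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\excess}{excess}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\worst}{worst}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator*{\average}{average}

\title{The price of short routes in low-cost networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ points in a square of area $n$ are to be linked by a network
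whose length exceeds that of the Steiner tree by at most $\eps n$. How close
can the average route-length be to the average straight-line distance? Aldous
and Kendall showed that the excess can be made $O(\log n)$, proved a lower
bound of order $\sqrt{\log n}$, and asked for the true order. We show that it
is $\log n$, both for worst-case and for random points. In the worst case we
determine the whole trade-off: the least excess is of order
$\eps^{-2}+\eps^{-1}\log(n^{3/2}/\eps)$, for all budgets from
$\eps=n^{-1/2}$ up to a constant multiple of the cost of the complete graph.
For fixed $\eps$ it is asymptotic to $C_*\eps^{-1}\log n$, where $C_*$ is an
absolute constant that we characterise but do not evaluate. The logarithmic
lower bound needs equidistribution only at scale $n^\gamma$ for some
$\gamma<3/8$, and this exponent is best possible.
\end{abstract}

\section{Introduction}

We begin with the phenomenon behind our results. A few long straight roads
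will carry travellers almost directly across a large region; the difficulty
lies in getting on to the right road. However the roads are laid out, a typical
traveller pays a fixed toll of extra distance for each doubling of the distance
from home, and the toll is inversely proportional to the density of roads.

Let $\config=\{x_1,\dots,x_n\}$ be a configuration of cities in
$Q=[0,R]^2$, where $R=\sqrt n$. A \emph{network} is a connected finite union
of line segments containing the cities. Routes may turn wherever segments
meet, and $\ell(x,y)$ is the length of a shortest route from $x$ to $y$. The
shortest network is the Steiner tree $\ST(\config)$. The Steiner tree of $k$
points in a square of side $r$ has length $O(r\sqrt k)$
\cite[Section 2.2]{Steele}, so $\len\ST(\config)=O(n)$.

\begin{definition}[Least excess for a given budget]
Averaging over distinct pairs, put
\begin{align*}
\excess(G)&=\average_{(i,j)}\bigl(\ell(x_i,x_j)-|x_i-x_j|\bigr),\\
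\opt(\config,\eps)&=\inf\{\excess(G):\len G\le\len\ST(\config)+\eps n\},
\end{align*}
and let $\worst(n,\eps)$ be the supremum of $\opt(\config,\eps)$ over all
configurations in $Q$.
\end{definition}

Aldous and Kendall \cite{AK} used a Poisson line process to prove that
$\worst(n,\eps)=O(\log n)$ for fixed $\eps$, and that extra length $o(n)$
suffices for excess $o(w_n\log n)$ whenever $w_n\to\infty$. For
equidistributed cities they proved that every network of length $O(n)$ has
excess $\Omega(\sqrt{\log n})$, and they left the gap as an open question.
Kendall \cite{Kendall} later proved a logarithmic lower bound for geodesics in
the Poisson line network itself. We know of no earlier improvement for general
networks. Below, $c$ and $C$ denote positive constants that may change from
line to line, and $\asymp$ means equality up to such constants.

\begin{theorem}[Worst-case trade-off]\label{thm:worst}
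There is $c_0>0$ such that, for all large $n$ and uniformly in
$n^{-1/2}\le\eps\le c_0n^{3/2}$,
\[
\worst(n,\eps)\quad\asymp\quad\frac1{\eps^2}+\frac1\eps\log\frac{n^{3/2}}\eps .
\]
Moreover each configuration has a network within the budget for which
$\ell(x_i,x_j)-|x_i-x_j|\le C(\eps^{-2}+\eps^{-1}\log n)$ for \emph{every}
pair of cities.
\end{theorem}

This is the whole range of interest. For $\eps\le n^{-1/2}$ it follows that
$\worst(n,\eps)\asymp n$, which the Steiner tree achieves. For
$\eps\ge n^{3/2}$ one can afford the complete graph.

A lower bound for a particular configuration needs some hypothesis, since
collinear cities have no excess. Following \cite{AK}, say that $\config$ is
\emph{$L_n$-equidistributed} as a law $\mu_n$ if a uniformly chosen city $X$
can be coupled with $X'\sim\mu_n$ so that $\E\min(1,|X-X'|/L_n)\to0$. We need
much less.

\begin{definition}[Spread]
Let $L\ge1$ and $\alpha>0$. A configuration is \emph{$(L,\alpha)$-spread} if it
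has a subset of at least $\alpha n$ cities with at most $L^2$ of them in each
square of the grid $L\mathbb Z^2$.
\end{definition}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $\config$ be $(L,\alpha)$-spread, and let $G$ be a network of length at
most $\lambda n$. Put $t_0=\max(\lambda^{-1},\lambda^{1/3}L^{4/3})$. Then, with
$c>0$ depending only on $\alpha$,
\[
\excess(G)\quad\ge\quad\frac c\lambda\log\frac{c\sqrt n}{t_0}.
\]
\end{theorem}

For bounded $\lambda$ this is $\Omega(\log n)$ whenever $L\le n^\gamma$ with
$\gamma<3/8$. It contains the lower bound of \cite{AK}, which assumed
equidistribution at scale $o(\sqrt{\log n})$. An example in \cite{AK} shows that
the conclusion fails for $\gamma>3/8$ (see Section~\ref{sec:spread}).

Theorem~\ref{thm:lower} charges for the whole network. For random cities we
can charge for the extra length alone.

\begin{theorem}[Random cities]\label{thm:random}
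Let the cities be independent and uniform in $Q$. With probability tending to
one,
\[
\opt(\config,\eps)\ge\frac c\eps\log\frac{n^{3/2}}\eps
\qquad\text{for all }n^{-1/4}\le\eps\le c_0n^{3/2}.
\]
By Theorem~\ref{thm:worst}, this is the true order when $\eps\ge1/\log n$.
\end{theorem}

Finally, the order of magnitude can be sharpened to a limit.

\begin{theorem}[Limiting constant]\label{thm:limit}
There are absolute constants $0<C_{\mathrm u}\le C_*<\infty$ such that the
following hold for each fixed $\eps>0$.
\begin{itemize}
\item[(a)] $\worst(n,\eps)/\log n\to C_*/\eps$.
\item[(b)] If $\config$ is $n^{o(1)}$-equidistributed as the uniform law on
$Q$, and $\len\ST(\config)\le(\lambda_0+o(1))n$, then
\[
\frac{C_{\mathrm u}}{\eps+\lambda_0}-o(1)\le\frac{\opt(\config,\eps)}{\log n}
\le\frac{C_{\mathrm u}}{\eps}+o(1).
\]
\end{itemize}
\end{theorem}

The upper bound in Theorem~\ref{thm:worst} is proved in
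Sections~\ref{sec:plp} and~\ref{sec:upper}, by refining the construction of
\cite{AK}. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}, by
setting two facts against each other.
\begin{itemize}
\item[(i)] A route that loses at most $\kappa$ at scale $t$ stays within about
$\sqrt{\kappa t}$ of the straight line, and within an angle of about
$\sqrt{\kappa/t}$ of its direction.
\item[(ii)] The product of these tolerances is $\kappa$, whatever the value of
$t$. A network of density $\lambda$ can therefore meet them for only a few
travellers, unless $\kappa$ is at least of order $1/\lambda$.
\end{itemize}
The argument of \cite{AK} is of the same kind, but controls the lateral
displacement by the total excess. A Hardy-type inequality lets us use the loss
at the current scale instead, and this closes the gap.
Section~\ref{sec:steiner} compares general networks with the Steiner tree,
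proving Theorem~\ref{thm:random} and completing Theorem~\ref{thm:worst}.
Section~\ref{sec:limit} proves Theorem~\ref{thm:limit}.

\section{Routes in the Poisson line network}\label{sec:plp}

Write $u_\theta$ for the unit vector in direction $\theta$. The \emph{loss} of
a path in direction $\theta$ is its length minus the component of its
displacement along $u_\theta$. Loss is non-negative and additive along the
path. The excess of a route from $x$ to $y$ is its loss in the direction of
$y-x$.

Fix $\eps\ge1/R$. In $Q$, superimpose a square grid, whose spacing divides $R$
and lies in $[\frac1{2\eps},\frac1\eps]$, and an isotropic Poisson line process
of intensity $\eps\dd r\dd\theta$. The mean total length is $O(\eps n)$.

Take grid vertices $v\ne v'$, and coordinates in which $v=(0,0)$ and
$v'=(d,0)$. The grid rectangle with diagonal $vv'$ has as its upper boundary
the graph of a concave function on $[0,d]$, which is zero if the rectangle is
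degenerate. Let $F$ be the minimum of this function and of all Poisson lines
passing above the segment $vv'$. Then $F$ is concave and non-negative, and its
graph is a route from $v$ to $v'$. This is the semi-perimeter route of
\cite{AK}. We need to know how its loss is shared between scales.

For $t>0$ let $\vartheta(t)$ be the least inclination of a Poisson line
crossing the axis in $[-2t,-t)$, or $\pi$ if there is none. Put
$E(t)=t(1-\cos\vartheta(t))$. Let $-Z$ be the first point to the left of $v$
at which a line of inclination at most $\pi/4$ crosses the axis. Crossings of
inclination at most $\vartheta$ occur at rate $\eps(1-\cos\vartheta)$. Hence
$Z$ is exponential with mean $O(1/\eps)$, the variables $E(2^kt)$ are
independent, and $\Prob[E(t)>y]\le e^{-\eps y}$. By construction
\begin{equation}\label{eq:F}
F(s)\le s+Z,\qquad F(s)\le(s+2t)\tan\vartheta(t)
\quad\text{if }\vartheta(t)<\pi/2 .
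\end{equation}

\begin{lem}\label{lem:plp}
Let $F$ be any non-negative concave function on $[0,d]$ satisfying
\eqref{eq:F}. The loss of its graph over $[0,t]\cap[0,d/2]$ is at most
$2(t+Z)$. The loss over $[t,t']\cap[0,d/2]$ is at most
\[
4Z+C\sum_{k\ge0:\ 2^kt<t'}E(2^kt).
\]
\end{lem}

\begin{proof}
The loss accrues at rate $\sqrt{1+F'^2}-1\le\min(|F'|,F'^2/2)$. The total
variation of $F$ on $[0,t]$ is at most $2(t+Z)$, which gives the first claim.
In particular the loss over $[0,Z]$ is at most $4Z$.

Concavity gives $|F'(s)|\le F(s)/s$ for $s\le d/2$. Consider
$s\in[t,2t]\cap[Z,d/2]$. If $\vartheta(t)\le\pi/4$ then
$|F'|\le3\tan\vartheta(t)$ there, so the loss is at most $CE(t)$. Otherwise
$E(t)\ge t/4$ and $|F'|\le2$, with the same conclusion. Sum over dyadic
intervals.
\end{proof}

By symmetry the same bounds hold for the half of the route next to $v'$.

\section{Building a network within budget}\label{sec:upper}

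We now prove the upper bounds in Theorem~\ref{thm:worst}. It suffices to use
extra length $O(\eps n)$, because we may then divide $\eps$ by a constant. If
that takes $\eps$ below $n^{-1/2}$, the Steiner tree alone has all routes of
length $O(n)=O(\eps^{-2})$. Put $t_0=\max(\eps^{-1},\eps^{1/3})$, and add the
following to the Steiner tree.
\begin{enumerate}
\item The grid and the Poisson lines of Section~\ref{sec:plp}.
\item \emph{Links.} If $\eps\le1$, walk round the Steiner tree, marking the
starting point and then a point after each distance $\eps^{-2}$. If $\eps>1$,
mark the cities. Join each mark to a nearest grid vertex. Each city $x_i$ now
has a route of length at most $\eps^{-2}+\eps^{-1}$ to a grid vertex $v_i$.
\item \emph{Spokes}, only if $\eps>1$. At each $v_i$ attach
$N=\lceil100\eps^{2/3}\rceil$ equally spaced segments of length $2t_0$.
\end{enumerate}
Each item has mean length $O(\eps n)$.

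Consider the route $F$ from $v_i$ to $v_j$. We claim that its loss over
$[0,t_0]\cap[0,d/2]$ can be made at most $C(\eps^{-1}+Z+E(t_0))$. This follows
from Lemma~\ref{lem:plp} if $\eps\le1$. It also follows if
$\vartheta(t_0)>1/10$, for then $E(t_0)\ge ct_0$.

In the remaining case take the spoke of least inclination $\psi$ with
$\tan\psi\ge3\tan\vartheta(t_0)$, and replace $F(s)$ by
$\min(F(s),s\tan\psi)$. By \eqref{eq:F} this changes $F$ only on $[0,t_0]$,
and since $\psi<\pi/3$ the new part lies on the spoke. Now $|F'|\le\tan\psi$
on $[0,d/2]$. So the loss over $[0,t_0]\cap[0,d/2]$ is at most
$Ct_0(\vartheta(t_0)^2+N^{-2})\le C(E(t_0)+\eps^{-1})$, as claimed.

Do the same at $v_j$. The modified function still satisfies the hypotheses of
Lemma~\ref{lem:plp}. Hence $\ell(x_i,x_j)-|x_i-x_j|$ is at most the sum of two
variables, each distributed as
\[
C\Bigl(\eps^{-2}+\eps^{-1}+Z+\sum_{0\le k\le\log_2^+(R/t_0)}E(2^kt_0)\Bigr).
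\]
Since $R/t_0\le(n^{3/2}/\eps)^{1/3}$, the mean is
$O(\eps^{-2}+\eps^{-1}\log(n^{3/2}/\eps))$. By a Chernoff bound, the variable
exceeds $C(\eps^{-2}+\eps^{-1}\log n)$ with probability at most $n^{-3}$, for
large $C$. A union bound over pairs, with Markov's inequality for the length
and the excess, gives a realisation with all the required properties.
\qed

\section{A logarithmic lower bound}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}, and constants may depend on
$\alpha$. Let $\mu$ be uniform on the subset in the definition of spread. Let
$X,Y$ be independent with law $\mu$, and let $\Theta$ be the direction of
$Y-X$. Then
\begin{equation}\label{eq:mu}
\mu(B(x,r))\le Cr^2/n\quad(r\ge L),\qquad
\E[\ell(X,Y)-|X-Y|]\le C\excess(G).
\end{equation}
Section~\ref{sec:hardy} makes fact (i) of the introduction precise. The next
two subsections deal with fact (ii), and Section~\ref{sec:calc} combines them.

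\subsection{Sharing the excess between scales}\label{sec:hardy}

A \emph{journey} $(x,\theta)$ consists of a starting point and a heading. It
defines Cartesian coordinates $(p,q)$, with origin $x$ and $p$-axis along
$u_\theta$. Parametrise a shortest route from $x$ to $y$ by arc length as
$(p(s),q(s))$, where $\theta$ is the direction of $y-x$. Put $\sigma=1-p'$,
with $\sigma=0$ beyond the end of the route. The excess of the route is
$\chi=\int\sigma$. Define the loss at scale $t$ by
\[
M(t)=\int_0^{2t}\sigma(s)\sqrt{s/t}\dd s .
\]

\begin{lem}\label{lem:hardy}
\begin{itemize}
\item[(a)] $\int_0^\infty M(t)\dd t/t=2\sqrt2\,\chi$.
\item[(b)] $|q(s)|\le3\sqrt{tM(t)}$ for $s\le2t$.
\item[(c)] $\int_t^{2t}\sigma\le M(t)$, and the set of $s\in[t,2t]$ with
$|q'(s)|>\phi$ has measure at most $2M(t)/\phi^2$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is Fubini's theorem. We have $q'^2=1-p'^2\le2\sigma$, and (c) follows.
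For (b), the Cauchy--Schwarz inequality gives
\[
q(s)^2\le\int_0^{2t}q'(r)^2\sqrt{r/t}\dd r\int_0^{2t}\sqrt{t/r}\dd r
\le4\sqrt2\,tM(t).\qedhere
\]
\end{proof}

\subsection{Few pairs lie on crowded lines}

Assume $L\le R$. Fix $0<\phi\le1$ and put $W=R\phi$. Let $\bar\mu$ be obtained
by spreading the $\mu$-mass of each square of $L\mathbb Z^2$ uniformly over that
square. For a line $\mathfrak l$, let $r(\mathfrak l)$ and
$\bar r(\mathfrak l)$ be the masses that $\mu$ and $\bar\mu$ give to the strip
of half-width $4W$ about $\mathfrak l$. Since $\bar\mu$ has density $O(1/n)$,
we have $\bar r\le A\phi$ for a constant $A$. Call a pair $x\ne y$ in $Q$
\emph{crowded} if the strip of half-width $2W$ about the line $xy$ has
$\mu$-mass greater than $2A\phi$.

\begin{lem}\label{lem:crowded}
$\Prob[(X,Y)\text{ is crowded}]\le CL^2/(n\phi)$.
\end{lem}

\begin{proof}
If $W\ge L$, the $\mu$-mass of a strip of half-width $2W$ is at most $\bar r$,
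and no pair is crowded. So let $W<L$.

Given a crowded pair, consider the lines that pass within $W/2$ of $x$ at an
angle of at most $\phi/2$ to $xy$. They have invariant measure $W\phi$. The
$4W$-strip of each contains the part in $Q$ of the $2W$-strip about $xy$. So it
contains $x$ and $y$, and has $r>2A\phi\ge2\bar r$. Integrating over pairs,
\begin{equation}\label{eq:crowd}
W\phi\,\Prob[\text{crowded}]\le\int_{r>2A\phi}r^2\dd\mathfrak l
\le4\int(r-\bar r)^2\dd\mathfrak l .
\end{equation}

For a grid square $a$, put $\mu_a=\mu(a)\le CL^2/n$, and let $\tau_a$ be the
restriction of $\mu-\bar\mu$ to $a$. The last integral equals
$\sum_{a,b}\iint k(|x-y|)\,\tau_a(\mathrm dx)\,\tau_b(\mathrm dy)$, where
\[
k(u)=\int_0^\pi(8W-u\sin\theta)_+\dd\theta\le8\pi W .
\]
Pairs of squares within distance $16L$ therefore contribute $O(WL^2/n)$.

For $u>8W$ we have $k'(u)=-2(1-\sqrt{1-64W^2/u^2})$. So the Hessian of
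$k(|z|)$ is $O(W^2/|z|^3)$ for $|z|\ge16W$. Each $\tau_a$ has total mass zero.
Hence two squares at distance $u\ge16L$ contribute at most
$C\mu_a\mu_bL^2W^2/u^3$. These terms sum to $O(LW^2/n)=O(WL^2/n)$. Substitute
in \eqref{eq:crowd}.
\end{proof}

\subsection{Few journeys are well served}

Let $t\le R$ and $w=t\phi$. Let $H$ be a Borel subset of a network. For a
journey $(x,\theta)$, let $N(x,\theta)$ be the length of the part of $H$ that
lies in the tube $\{|p|\le2t,\ |q|\le w\}$ and whose direction $\psi$ satisfies
$|\sin(\psi-\theta)|\le\phi$.

\begin{lem}\label{lem:tube}
If $\len H\le\lambda n$ and $tw\ge L^2$, then for every $\beta>0$
\[
\Prob[X\ne Y,\ N(X,\Theta)\ge\beta t]\le
C\Bigl(\frac{L^2}{tw}+\sqrt{\lambda t\phi^2/\beta}\Bigr).
\]
\end{lem}

\begin{proof}
Since $n\phi\ge tw$, crowded pairs are covered by the first term. Fix $x$ and
an arc of directions of length at most $\phi$. If the direction of $y-x$ lies
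in this arc, then all other points of $Q$ seen from $x$ in the arc are within
$2W$ of the line $xy$. So the set of $y$ in the arc with $(x,y)$ not crowded has
mass at most $2A\phi$.

Define $\tilde N$ in the same way as $N$, using the tube
$\{|p|\le3t,\ |q|\le3w\}$ and the tolerance $2\phi$. Then
$\tilde N(x,\theta')\ge N(x,\theta)$ whenever $|\theta-\theta'|\le\phi$. Divide
the circle into arcs of length between $\phi/2$ and $\phi$. We see that the
uncrowded pairs contribute at most
\begin{equation}\label{eq:uncrowded}
C\int_0^{2\pi}\mu\{x:\tilde N(x,\theta)\ge\beta t\}\dd\theta .
\end{equation}

For each $\theta$, tile the plane by $t\times w$ rectangles aligned with
$u_\theta$. Call a tile active if it contains some $x$ with
$\tilde N(x,\theta)\ge\beta t$. Let $H_\theta$ be the part of $H$ with
$|\sin(\psi-\theta)|\le2\phi$. The $7\times7$ block about an active tile contains
length at least $\beta t$ of $H_\theta$. Therefore
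\[
\int\#\{\text{active tiles}\}\dd\theta\le\frac{49}{\beta t}
\int\len H_\theta\dd\theta\le\frac{C\phi\lambda n}{\beta t}.
\]
Two points at distance $u$ can share a tile only if $u\le2t$, and then only for
a set of $\theta$ of measure $O(\min(1,w/u))$. Summing over dyadic values of
$u$ with \eqref{eq:mu} gives
\[
\int\sum_{\text{tiles}}\mu(\text{tile})^2\dd\theta\le\frac{C(L^2+tw)}n
\le\frac{Ctw}n .
\]
By Cauchy--Schwarz, \eqref{eq:uncrowded} is at most
$C\sqrt{\lambda\phi w/\beta}$.
\end{proof}

\subsection{Combining the estimates}\label{sec:calc}

Fix $0<\beta\le1/2$ and a small constant $c_1\le1/20$. Set
\[
\kappa=c_1\beta/\lambda,\qquad\phi=\sqrt{\kappa/t},\qquad w=\sqrt{\kappa t}.
\]
Suppose that $C_1t_0\le t\le c_1R$, where $C_1$ is large in terms of $c_1$ and
$\beta$. Then $\phi\le1$ and $tw=\kappa^{1/2}t^{3/2}$ is a large multiple of
$L^2$, so the bound in Lemma~\ref{lem:tube} is at most $1/4$. Since $L\le t_0$,
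\eqref{eq:mu} gives $\Prob[|X-Y|<2t]\le1/4$. Thus
\begin{equation}\label{eq:half}
\Prob[\,|X-Y|\ge2t,\ N(X,\Theta)<\beta t\,]\ge1/2 .
\end{equation}

Take $H=G$ and $\beta=1/2$. Suppose that $|X-Y|\ge2t$ and $M(t)\le\kappa/9$. By
Lemma~\ref{lem:hardy}, the part $s\in[t,2t]$ of the route lies in the tube, and
satisfies $|q'|\le\phi$ except on a length of at most $2t/9$. A shortest route
does not retrace itself, so $N(X,\Theta)\ge t/2$. Hence \eqref{eq:half} gives
$\E M(t)\ge\kappa/18$.

Integrate this against $\mathrm dt/t$ over $[C_1t_0,c_1R]$, and apply
Lemma~\ref{lem:hardy}(a) and \eqref{eq:mu}. This proves
Theorem~\ref{thm:lower}, which is vacuous if the interval is empty. \qed

\section{The cost of departing from the Steiner tree}\label{sec:steiner}

When $\eps$ is small, one might hope to rearrange the Steiner tree so that it
supplies useful roads at no cost. We show that roads through certain empty
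regions must always be paid for.

\subsection{Clearings}

Fix $\rho>0$ and put $\delta=\rho/400$. An open disc $B(z,\rho)$ is a
\emph{clearing} if it contains no city and there is a set $\mathcal S$ of
cities with the following two properties.
\begin{itemize}
\item Any two members of $\mathcal S$ are joined by a chain in $\mathcal S$
with steps of at most $\delta$.
\item Every path from the disc to a city comes within $\delta$ of $\mathcal S$.
\end{itemize}
Let $U$ be the union of the discs $B(z,\rho/8)$ over all centres of clearings.

\begin{lem}\label{lem:clearing}
Every network $G$ satisfies
$\len(G\cap U)\le C(\len G-\len\ST(\config))$.
\end{lem}

\begin{proof}
We modify $G$, allowing it to become disconnected but keeping all the cities in
one component. For a clearing $B(z,\rho)$, put $V(r)=\len(G\cap B(z,r))$. We
claim that we can save length $V(\rho/4)/2$, deleting only material inside the
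clearing.

If the component of the cities misses $B(z,\rho/4)$, delete everything in that
disc. If $V(\rho)\ge4\pi\rho$, delete everything in the clearing, and join the
points of $G$ on its boundary in cyclic order at a cost of at most $2\pi\rho$.

Otherwise $V(\rho/2)\ge\rho/4$ and $V(\rho)<4\pi\rho$. By the coarea inequality,
some circle about $z$ of radius $r\in(\rho/2,\rho)$ meets $G$ in at most $25$
points. Delete $G\cap B(z,r)$. At most $25$ components now contain cities. Each
of them reaches the circle, so it comes within $\delta$ of $\mathcal S$. Join
each to $\mathcal S$, and then merge them using chain steps. This costs at most
$50\delta=\rho/8\le V(\rho/2)/2$, and the claim follows.

Now take a maximal $\rho/8$-separated set of centres of clearings. The discs of
radius $\rho/4$ about them cover $U$. The centres split into a bounded number of
classes, within each of which the clearings are disjoint. Apply the claim in
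turn to those clearings of one class that meet $G$. The result is no shorter
than the Steiner tree. So the discs of radius $\rho/4$ in this class contain
length at most $2(\len G-\len\ST(\config))$ of $G$. Sum over the classes.
\end{proof}

\subsection{Random cities}

We prove Theorem~\ref{thm:random}. Choose one city from each occupied unit
square in $[R/4,3R/4]^2$. With probability tending to one this gives at least
$n/10$ cities. We use them to define $\mu$, with $L=1$. For $\eps\ge1$ the result
follows from Theorem~\ref{thm:lower} with $\lambda=C\eps$, provided that $c_0$ is
small.

Let $n^{-1/4}\le\eps<1$, and take $\rho=1$. An empty unit disc is a clearing if
every point of its boundary is within $\delta/3$ of a city: take for
$\mathcal S$ the cities within $\delta/3$ of the boundary. For a unit-rate
Poisson process this event has a probability $p_0>0$, and depends only on the
points in $B(z,2)$.

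Put $l=\lceil\log^2n\rceil$. On a segment of length $l$, mark the points at
distances $2,6,10,\ldots\le l-1$ from its start. With probability tending to
one,
\begin{quote}
$(*)$ on every such segment in $[R/10,9R/10]^2$, at least $p_0l/8$ marks are
within $1/100$ of the centre of a clearing.
\end{quote}
Indeed, for one segment and a Poisson process, the events at the marks are
independent, so the failure probability is at most $e^{-cl}$. A net of $O(nl)$
segments approximates all others to within $1/100$. Conditioning on there being
$n$ points in $Q$ costs only a factor $O(\sqrt n)$.

Assume $(*)$, and let $G$ be within the budget. By Lemma~\ref{lem:clearing} we
may apply \eqref{eq:half} with $H=G\cap U$, $\lambda=C\eps$ and
$\beta=p_0/256$. Take $C_2l^2/\eps\le t\le c_1R$ with $C_2$ large. Suppose that
$|X-Y|\ge2t$ and $M(t)\le\beta\kappa/2$.

Cut $[t,2t]$ into pieces of length $l$. Call a piece straight if
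$\int\sigma\le10^{-5}/l$ over it. At most $10^5lM(t)\le t/(4l)$ pieces are not
straight, so at least $t/(2l)$ are straight. The velocity of the route differs
from $u_\Theta$ by $\sqrt{2\sigma}$. Hence on a straight piece the route stays
within $\sqrt{2\cdot10^{-5}}<1/100$ of uniform motion along a segment. By $(*)$,
it spends length at least $p_0l/64$ of that piece in $U$.

The part $s\in[t,2t]$ of the route therefore has length at least $2\beta t$ in
$U$. By Lemma~\ref{lem:hardy} it lies in the tube, and $|q'|>\phi$ on a length
of at most $\beta t$. So $N(X,\Theta)\ge\beta t$. Now \eqref{eq:half} gives
$\E M(t)\ge\beta\kappa/4\ge c/\eps$. The permitted range of $\log t$ has length
at least $c\log n$, and integration completes the proof. \qed

\subsection{Mazes}

We next show that $\worst(n,\eps)\ge c\eps^{-2}$ for
$n^{-1/2}\le\eps\le\eps_0$, where $\eps_0$ is a small constant.

Take $\rho=800$, so that $\delta=2$, and put $D=4\rho$. Let $N$ be the largest
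multiple of $8$ not exceeding $c_2/\eps$, with $c_2$ small. Choose $\eps_0$ so
that $N\ge96$. A \emph{maze} consists of rings and bridges. The rings are the
boundaries of the squares $[-kD,kD]^2$ for $1\le k\le N$. Bridge $k$ is the
segment of the horizontal axis joining ring $k$ to ring $k+1$, on the right for
even $k$ and on the left for odd $k$.

Pack $P=\lfloor R/(2ND)\rfloor^2\ge4$ mazes side by side in $Q$. Their union is
connected and consists of at most $n$ unit edges. Share the cities among these
edges as evenly as possible. Every empty disc of radius $\rho$ is then a
clearing, with $\mathcal S$ the set of all cities.

Let $G$ be within the budget. Call a maze untouched if its interior contains
length less than $N\rho/64$ of $G\cap U$. By Lemma~\ref{lem:clearing}, at most
$C\eps n/N$ mazes are touched. This is at most $P/2$ if $c_2$ is small.

Consider a route that starts on or inside ring $N/2$ of an untouched maze, and
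ends outside that maze. For $N/2\le k<N$, let $z_k$ be its first point at
sup-norm distance $(k+\frac12)D$ from the centre. Either $z_k$ is within $\rho$
of bridge $k$, or it is the centre of a clearing. In the second case the route
has length at least $\rho/8$ in $B(z_k,\rho/8)\subset U$. These discs are
disjoint, so the second case occurs fewer than $N/8$ times.

Group the $z_k$ into $N/4$ consecutive pairs. In at least $N/8$ pairs both
points are near their bridges, and so are at least $ND/2$ apart. The route
therefore travels at least $N^2D/16$ to reach $z_{N-1}$, which is within $3ND$
of its start. Its excess is at least $N^2D/32$. This applies to a fixed positive
proportion of all pairs of cities, so $\excess(G)\ge c\eps^{-2}$.

The lower bound in Theorem~\ref{thm:worst} follows. Mazes supply its first term
for $\eps\le\eps_0$, and Theorem~\ref{thm:random} supplies the second for
$\eps\ge n^{-1/4}$. Outside its own range each term is at most a constant
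multiple of the other. \qed

\section{The limiting constant}\label{sec:limit}

The proof of Theorem~\ref{thm:limit} uses a parabolic scaling. Shrinking by a
factor $a$ along a direction of travel, and by $\sqrt a$ across it, preserves
the density of roads per unit area and unit angle, and does not increase loss.
A good network on a very large square thus yields good building blocks, which
we call modules, of any smaller size (Section~\ref{sec:extract}). Conversely,
modules can be assembled into networks (Section~\ref{sec:assemble}).

\subsection{Modules}

For large $K$ put
\begin{gather*}
m=\lfloor\log\log K\rfloor,\qquad T=K^{1/m},\qquad t_j=T^j,\\
S=KT,\qquad b=\sqrt{\log K},\qquad\eta=1/\log K .
\end{gather*}
Note that $T$ exceeds every fixed power of $\log K$.

In the coordinates of a journey $z=(x,\theta)$, the \emph{window} at scale $t$
is the rectangle $[t,4t]\times[-\sqrt{bt},\sqrt{bt}]$. A \emph{crossing} is a
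path within a window from its left side to its right. A \emph{$j$-leg} for $z$
is a polygonal path that begins with a crossing at scale $t_j$ and, later, ends
with a crossing at scale $t_{j+1}$. A \emph{module} $H$ is any finite union of
segments. Let $e_j(H,z)$ be the infimum of the losses in direction $\theta$ of
the $j$-legs for $z$ in $H$, or $\log K$ if that is smaller.

For $2\le j<m$, divide $[0,S]^2\times[0,\eta]$ into congruent boxes, with
spatial sides in $[\frac12,1]\,t_j^{1/2}$ and angular side in
$[\frac12,1]\,t_{j+1}^{-1/2}$. Let $\mathcal Z_j^+$ be the set of their centres.
Let $\mathcal Z_j^-$ consist of the same journeys with the headings reversed.
The total number of all these journeys is $O(\eta S^2T^{-1/2})$.

For positive weights $\alpha=(\alpha_+,\alpha_-)$ define
\begin{gather*}
\dens H=\frac{\len H}{\eta S^2},\qquad
\cost_\alpha H=\frac1{\log K}\sum_{j=2}^{m-1}\sum_\pm\alpha_\pm
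\average_{z\in\mathcal Z_j^\pm}e_j(H,z),\\
\Lambda_K(\alpha)=\inf_H\,(\dens H+\cost_\alpha H),\qquad
\Lambda(\alpha)=\limsup_{K\to\infty}\Lambda_K(\alpha).
\end{gather*}
Two weights are needed because a road serves traffic in both directions.

The function $\Lambda$ is non-decreasing, and $\Lambda(k\alpha)\le
k\Lambda(\alpha)$ for $k\ge1$. So it is either infinite everywhere or finite and
continuous; \eqref{eq:growth} below shows that it is finite. Its limits from
above extend it continuously to the closed quadrant. For $h\ge0$ on
$[0,1]^2\times[0,2\pi)$ put
\[
\J(h)=\int_{[0,1]^2}\int_0^\pi
\Lambda\bigl(h(x,\theta),h(x,\theta+\pi)\bigr)\dd\theta\dd x .
\]

Call a probability density $f$ on $[0,1]^2$ \emph{regular} if it is continuous
and strictly positive there. The journey from one $f$-distributed point towards
an independent one has density
\[
h_f(x,\theta)=f(x)\int_0^\infty f(x+ru_\theta)\,r\dd r ,
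\]
which is continuous and positive for $x$ in the open square. We shall prove
Theorem~\ref{thm:limit} with
\[
C_{\mathrm u}=\tfrac14\J(h_1)^2,\qquad
C_*=\tfrac14\sup_{f\text{ regular}}\J(h_f)^2,
\]
where $h_1$ corresponds to $f\equiv1$.

A \emph{cell} $\cell$ is the product of a closed square in $[0,1]^2$ and a closed
interval in $[0,\pi]$. Put $\cell^+=\cell$, and let $\cell^-$ be $\cell$ with its
headings reversed.

\subsection{From networks to modules}\label{sec:extract}

In the next statement $R$ need not equal $\sqrt n$.

\begin{prop}\label{prop:extract}
Let $f$ be regular and let $k>0$. Consider configurations in $[0,R]^2$ that, as
$R\to\infty$, are $L$-equidistributed as the dilation of $f$ by $R$, with
$L=R^{o(1)}$. Then any networks $G$ on them satisfy
\[
\liminf\Bigl(\frac{\len G}{R^2}+k\,\frac{\excess(G)}{2\log R}\Bigr)\ge\J(kh_f).
\]
\end{prop}

\begin{proof}
Passing to a subsequence, we may assume that the bracket is bounded. Let
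$(X,X')$ and $(Y,Y')$ be independent copies of the coupling, and let $Z'$ be the
journey $(X'/R,\arg(Y'-X'))$. Choose shortest routes so that reversing a pair
reverses its route. Let $\chi$ be the excess of the route from $X$ to $Y$, and
$\chi_1$ the loss on its first half. Then $\E\chi_1\le\excess(G)/2$.

Fix a cell $\cell$ inside $(0,1)^2\times(0,\pi)$, and put
$\alpha_\pm=\min_{\cell^\pm}h_f$. Let $G_\cell$ be the part of $G$ whose position,
divided by $R$, and direction lie in $\cell$. We will show that
\begin{equation}\label{eq:cell}
|\cell|\,\Lambda(k\alpha)\le\liminf\Bigl(\frac{\len G_\cell}{R^2}
+k\,\frac{\E[\chi_1;\,Z'\in\cell^+\cup\cell^-]}{\log R}\Bigr).
\end{equation}
The proposition follows on summing over finitely many disjoint cells, and then
refining them.

Fix a small $\xi>0$, and a cell $\cell_0$ in the interior of $\cell$ with
$|\cell_0|\ge(1-\xi)|\cell|$. We let $R\to\infty$ with $K$ fixed, and then let
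$K\to\infty$. Errors vanishing in these two limits are written $o(1)$ and
$o_K(1)$. Implied constants do not depend on $K$.

\emph{Step 1: a random distortion.} Choose $(x_0,\theta_0)$ uniformly in
$\cell_0$. Independently choose $\log a$ uniformly in
$[\xi\log R,(1-\xi)\log R]$. Put
\[
\Psi(p,q)=Rx_0+ap\,u_{\theta_0}+\sqrt a\,q\,u_{\theta_0+\pi/2}.
\]
Let $z=(x,\theta)\in\mathcal Z_j^\pm$. The map $\Psi$ takes $z$ to a journey,
which we call $z^*$ after dividing its starting point by $R$. Given $a$, the map
$(x_0,\theta_0)\mapsto z^*$ is injective and preserves measure, and for large
$R$ its image lies in $\cell^\pm$.

For each $j$ and $z$, draw a sample $(X,X',Y,Y')$ from the conditional law given
$Z'=z^*$. Any non-negative function $\Xi$ of the sample and of $a$ then satisfies
\begin{equation}\label{eq:dom}
\E[\Xi\text{ for }z]\le\frac{\E[\Xi;\,Z'\in\cell^\pm]}{\alpha_\pm|\cell_0|}.
\end{equation}
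On the right, the sample is unconditioned and independent of $a$.

\emph{Step 2: the module and its length.} Let $H_0$ be the part of
$\Psi^{-1}G$ that lies in $[-6K,S+6K]^2$ and has direction in
$[-\eta^2,\eta+\eta^2]$ modulo $\pi$. For large $R$, only $G_\cell$ contributes
to $H_0$.

For a given element of $G_\cell$ to contribute, $\theta_0$ must lie in an interval
of length $(1+o_K(1))\eta/\sqrt a$. Given $\theta_0$, the point $Rx_0$ must lie in
a rectangle of area $(1+o_K(1))a^{3/2}S^2$. The length of the element is then
multiplied by at most $(1+o_K(1))/a$. Hence
\begin{equation}\label{eq:dens}
\E\dens H_0\le(1+o_K(1))\frac{\len G_\cell}{R^2|\cell_0|}.
\end{equation}

For each $j$ and $z$, consider the preimage of the sampled route. If it contains
a $j$-leg for $z$ of loss less than $\log K$, add such a leg of least loss to
$H_0$. Call the result $H$. Each added leg lies in $[-6K,S+6K]^2$. So it is
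already in $H_0$, except where its direction differs from $\theta$ by more than
$\eta^2$. That part has length $O(\eta^{-4}\log K)$. There are
$O(\eta S^2T^{-1/2})$ legs, so $\dens H\le\dens H_0+o_K(1)$.

\emph{Step 3: the cost.} Call the sample for $(j,z)$ good if
\[
|X-X'|,\ |Y-Y'|\le L,\qquad|X-Y|\ge R/\log R,\qquad\chi\le\log^2R,
\]
and if also $M(3at)\le b/200$ for $t=t_j$ and $t=t_{j+1}$. The displayed
conditions fail with probability $o(1)$. Averaging over $a$,
Lemma~\ref{lem:hardy}(a) gives $\E M(3at)=O(\E\chi/\log R)=O(1)$. By
\eqref{eq:dom}, the sample is good except with probability $O(1/b)+o(1)$. Bad
samples therefore contribute $O(m/b)+o(1)=o_K(1)+o(1)$ to the mean cost.

Take a good sample, and let $\tilde z$ be the preimage of the journey from $X$
towards $Y$. Its starting point and heading differ from those of $z$ by
$O(L/\sqrt a)$ and $O(\sqrt a\,L\log R/R)$, which are both $o(1)$. Let
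$(p^*,q^*)$ be the coordinates of the actual journey, and $(p,q)$ those of
$\tilde z$. Then $\Psi^{-1}$ takes the form
\begin{equation}\label{eq:matrix}
\binom pq=V\binom{p^*/a}{q^*/\sqrt a},\qquad
V=\begin{pmatrix}1/\varrho&(1-a^{-1})\sin\tilde\theta\cos\tilde\theta/\varrho\\
0&\varrho\end{pmatrix}=I+O(\eta),
\end{equation}
where $\tilde\theta$ is the heading of $\tilde z$ and
$\varrho^2=\cos^2\tilde\theta+a^{-1}\sin^2\tilde\theta$.

Let $t$ be $t_j$ or $t_{j+1}$. For $s\le6at$, Lemma~\ref{lem:hardy}(b) gives
$|q^*(s)|\le0.4\sqrt{abt}$, and also $s-\chi\le p^*(s)\le s$. By
\eqref{eq:matrix}, the preimage of the part $s\in[at/2,5at]$ contains a crossing
of the window of $z$ at scale $t$. So there is a $j$-leg within
$s\in I_j=[at_j/2,5at_{j+1}]$. For large $R$ this is inside the first half of the
route.

Loss is the integral of $g(v)=|v|-v_1$ over the velocity $v$. The function
$a\mapsto\sqrt{v_1^2+av_2^2}-v_1$ is concave and is non-negative at $0$. Hence
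$g(v_1/a,v_2/\sqrt a)\le g(v)$ for $a\ge1$. Also $g(Vv)\le(1+O(\eta))g(v)$. To
see this, use $g(v)=v_2^2/(|v|+v_1)$ when $v_1\ge0$, and $g(v)\ge|v|$ otherwise.
Thus for a good sample
\[
e_j(H,z)\le(1+O(\eta))\int_{I_j}\sigma+o(1).
\]
A fixed $s$ belongs to $I_j$ with probability at most
$\log(10T)/((1-2\xi)\log R)$. Using \eqref{eq:dom} and $m\log T=\log K$, we get
\[
\E\cost_{k\alpha}H\le(1+o_K(1))
\frac{k\,\E[\chi_1;\,Z'\in\cell^+\cup\cell^-]}{(1-2\xi)|\cell_0|\log R}
+o_K(1)+o(1).
\]
Every realisation satisfies $\Lambda_K(k\alpha)\le\dens H+\cost_{k\alpha}H$. Add
\eqref{eq:dens}, and let $R\to\infty$, $K\to\infty$ and $\xi\to0$ in that order.
This gives \eqref{eq:cell}.
\end{proof}

Apply the proposition with $f\equiv1$ and $k\ge1$ to the networks of
Theorem~\ref{thm:worst} with $\eps=\sqrt k$. It gives $\J(kh_1)\le C\sqrt k$.
Since $h_1$ is bounded below near the centre of the square, it follows that
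\begin{equation}\label{eq:growth}
\Lambda(\alpha)\le C\bigl(1+\sqrt{\alpha_++\alpha_-}\bigr).
\end{equation}
In particular $C_*<\infty$.

\subsection{From modules to networks}\label{sec:assemble}

Return to $R=\sqrt n$, and put $K=R^{1-2/\log\log R}$. Then $S=o(R)$ and
$R/K\le T^3$ for large $n$. The \emph{base network} is the random network of
Section~\ref{sec:upper} with parameter $m^{-1/2}$ in place of $\eps$. Its mean
extra length is $o(n)$. It joins each $x_i$ to a non-random vertex $v_i$ by a
route of length $O(m)$.

Let $\nu_n$ be the law of $(v_i/R,\arg(v_j-v_i))$ for a random pair of distinct
indices, with an arbitrary heading when $v_i=v_j$.

\begin{prop}\label{prop:assemble}
Suppose that $\nu_n\to\nu$ weakly along a sequence of configurations. Let $h$ be
the density of the absolutely continuous part of $\nu$. Then along that sequence
\[
\limsup\frac{\opt(\config,\eps)}{\log n}\le\frac{\J(h)^2}{4\eps}.
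\]
\end{prop}

\begin{proof}
Fix $\xi>0$. Take the $i$th dyadic subdivision of $[0,1]^2\times[0,\pi]$ into
cells, and put $\alpha^\cell_\pm=\nu(\cell^\pm)/|\cell|+1/i$. As step functions,
these weights are bounded in $L^1$. By Lebesgue's differentiation theorem they
converge almost everywhere to $h(x,\theta)$ and $h(x,\theta+\pi)$. By
\eqref{eq:growth}, the functions $\Lambda(\alpha^\cell)$ are uniformly
integrable. So we may fix a subdivision with
$\sum|\cell|\Lambda(\alpha^\cell)\le\J(h)+\xi$.

For large $n$ we have $\nu_n(\cell^\pm)\le\alpha^\cell_\pm|\cell|$, because cells
are closed. We can also choose modules $H_\cell$ such that
\[
\bar d=\sum|\cell|\dens H_\cell,\qquad
\bar c=\sum|\cell|\cost_{\alpha^\cell}H_\cell
\quad\text{satisfy}\quad\bar d+\bar c\le\J(h)+2\xi .
\]
Put $\omega=(\bar d+\xi)/\eps$, which is bounded above and below. We add two
things to the base network, independently of it.

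\emph{Step 1: modules.} For each cell, divide the line of angles into intervals
of length $\eta$, with a uniform random shift. For each interval meeting the
angular range of $\cell$, rotate $H_\cell$ to that interval and dilate it by
$\omega$. Tile the plane by copies of its square of side $\omega S$, with a
uniform random translation. Build the copies of the module whose squares meet the
spatial range of $\cell$, dilated by $R$.

The total length built is at most $(\bar d/\omega+o(1))n$. Any fixed journey with
rescaled position in $\cell^\pm$ occupies a uniformly random position relative to
one of these copies. So for each $j$ it falls in the box of a uniformly random
member of $\mathcal Z_j^\pm$.

\emph{Step 2: ramps.} Let $t=t_j$ with $2\le j\le m$, and put $w=\sqrt{bt}$. The
\emph{ramp} of a journey is the two-segment path through the points with
coordinates
\[
\omega(1.5t,-4w),\qquad\omega(2.5t,4w),\qquad\omega(3.5t,-4w).
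\]
We build the ramps of a net of journeys. Its headings are spaced by at most
$w/(100t)$. For each heading, its starting points form an aligned lattice covering
$Q$, with spacings $\omega t/100$ and $\omega w/100$. There are $O(n/(bt))$ ramps,
each of length $O(t)$. Over all $j$ their length is $O(nm/b)=o(n)$.

Define the \emph{wide window} of a journey to be
$\omega([1.2t,3.8t]\times[-2w,2w])$. For any journey starting in $Q$, both segments
of the nearest ramp cut through the wide window from one long side to the other.
So they meet every crossing of it. We can therefore leave one crossing along the
first segment and join any other from the second, at a loss of $O(w^2/t)=O(b)$.

\emph{Step 3: routes.} Consider the first half of the base route between two
vertices $v_i,v_{i'}$ at distance $d$. Let $j^*$ be the largest $j\le m$ with
$8\omega t_j\le d$. Lemma~\ref{lem:plp} shows that the base route has mean loss
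$O(\sqrt m\log T)=O(\log K/\sqrt m)$ over each of the ranges
\[
[0,4\omega t_2],\qquad[\omega t_j,4\omega t_{j+1}]\quad(2\le j<j^*),\qquad
[\omega t_{j^*},d/2].
\]
If $j^*\le2$, or if there is no such $j$, this bound holds for the whole half and
we make no change.

By \eqref{eq:F}, the base route crosses all the wide windows with
$2\le j\le j^*$, except with probability at most $m\exp(-cb/\sqrt m)$. In the
exceptional case we keep the base route. Its loss has second moment
$O(m\log^2n)$, so this case contributes $o(1)$ to the mean.

Otherwise, for $2\le j<j^*$, let $z_j$ be the member of $\mathcal Z_j^\pm$ assigned
to the journey in Step 1, and write $e_j=e_j(H_\cell,z_j)$. If $e_j<\log K$, use a
nearly optimal $j$-leg for $z_j$ in the copy of the module. In module units, the
journey differs from $z_j$ by at most $t_j^{1/2}$ in position and
$t_{j+1}^{-1/2}$ in heading. So the leg crosses both wide windows, and its loss in
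the true heading is at most $\omega e_j+O(\sqrt b)$.

If $e_j=\log K$, use the base route between these two windows. It is independent
of the modules, so its conditional mean loss is
$O(\log K/\sqrt m)\le\omega e_j$. Join consecutive pieces by ramps, and use the
base route before the first window and after the last. The mean loss on this half
is then at most
\[
\omega\sum_{j=2}^{m-1}\E e_j+O\bigl(mb+\log K/\sqrt m\bigr).
\]

Average over pairs, and treat the second half in the same way from its far end.
The mean excess is at most $(\omega\bar c+o(1))\log n$, and
\[
\omega\bar c=\frac{(\bar d+\xi)\bar c}{\eps}\le\frac{(\J(h)+3\xi)^2}{4\eps}.
\]
The ratio $\bar d/\omega=\eps\bar d/(\bar d+\xi)$ is bounded away from $\eps$, so the
budget is met with probability tending to one. By Markov's inequality, the excess is
at most $1+\xi$ times its mean with probability at least $\xi/(1+\xi)$. Choose a
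realisation with both properties, discard components containing no city, and let
$\xi\to0$.
\end{proof}

\subsection{Identifying the limit}

\emph{Lower bounds.} Suppose that the cities are $n^{o(1)}$-equidistributed as the
dilation of a regular $f$, and that $\len G\le(\lambda+o(1))n$. Dilate everything by
a fixed factor $\omega$, and apply Proposition~\ref{prop:extract} with $k=1$. This
gives
\[
\frac\lambda\omega+\omega\liminf\frac{\excess(G)}{\log n}\ge\J(h_f).
\]
Optimising over $\omega$ yields $\liminf\excess(G)/\log n\ge\J(h_f)^2/(4\lambda)$.
With $f\equiv1$ and $\lambda=\eps+\lambda_0$, this is the lower bound in (b).

For (a), take any regular $f$. Divide $Q$ into squares of side about $\log n$, and
give each its share of the cities under $f$, up to rounding. Place these cities
within $1/n$ of the centre of the square. The configuration is
$\log^2n$-equidistributed, and its Steiner tree has length $O(n/\log n)$. So we may
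take $\lambda=\eps$, and then take the supremum over $f$.

\emph{Upper bounds.} In (b), $\nu_n$ converges to the law with density $h_1$, so
Proposition~\ref{prop:assemble} gives the upper bound. Comparison with
Theorem~\ref{thm:lower} shows that $C_{\mathrm u}>0$.

For (a), take arbitrary configurations. Pass to a subsequence along which
$\nu_n\to\nu$, and let $\mu$ be the spatial marginal of $\nu$. It remains to show
that $\J(h)\le\sup_f\J(h_f)$.

The direction of $y-x$ is continuous off the diagonal. So, apart from a measure lying
over the atoms of $\mu$, the law $\nu$ is that of the journey between two independent
$\mu$-points. Hence $h(x,\theta)=f_0(x)g(x,\theta)$. Here $f_0$ is the density of the
absolutely continuous part of $\mu$, and $g(x,\cdot)$ is that of the absolutely
continuous part of the law of the direction from $x$ to a $\mu$-point.

Let $k_r$ be a continuous probability density supported in $B(0,r)$. The continuous
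density $\mu*k_r$ has a journey density $h^r$ satisfying
\[
h^r(x,\theta)\ge(f_0*k_r)(x)\,\bigl(g(\cdot,\theta)*k_r\bigr)(x).
\]
The right side tends to $h$ almost everywhere along some sequence $r\to0$. By Fatou's
lemma, $\liminf\J(h^r)\ge\J(h)$ along that sequence.

Contract $\mu*k_r$ into the unit square by the factor $1+2r$, and mix it with the
uniform density in proportions $1-r$ and $r$. This gives a regular $f$. By monotonicity
of $\Lambda$ and the inequality $\Lambda(k\alpha)\le k\Lambda(\alpha)$,
\[
\J(h_f)\ge(1-r)^2(1+2r)^{-2}\J(h^r).
\]
Letting $r\to0$ completes the proof of Theorem~\ref{thm:limit}. \qed

\section{Closing remarks}

\subsection{The question of Aldous and Kendall}

The question in \cite{AK} concerns random cities, with a constraint on the
\emph{mean} length. If the mean extra length is at most $\eps n$, then the extra
length is at most $2\eps n$ with probability at least $1/2$. For bounded
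$\eps\ge n^{-1/4}$, Theorem~\ref{thm:random} then makes the mean excess at least
$c\eps^{-1}\log n$.

So under the constraint $\E\len G=O(n)$ the least mean excess is of order $\log n$.
Under the constraint $\E[\len G-\len\ST(\config)]=o(n)$, the mean excess divided by
$\log n$ must tend to infinity. Thus the factor $w_n$ in \cite{AK} cannot be removed.

\subsection{Equidistribution and spread}\label{sec:spread}

Suppose that $k\ge cn$ of the cities are $L$-equidistributed, with $L\ge1$, as the
uniform law on a disc or square of area of order $n$. This covers both hypotheses of
the lower bound in \cite{AK}. On the event $|X-X'|\le L$, whose probability tends to
one, $X$ has mass at most $1/k$ at each city and $O(L^2/n)$ in each grid square.
Keeping up to $L^2$ of these cities in each square therefore keeps a positive
proportion of them. So the configuration is spread at scale $L$.

The exponent $3/8$ cannot be raised, as the example in \cite{AK} shows. Gather the
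cities very near to $n/L^2$ evenly spaced centres, and join the centres in pairs. The
excess is then as small as we please. The length is $O(n^{5/2}/L^4)$, which is $o(n)$
when $L=n^\gamma$ with $\gamma>3/8$.

\subsection{Related work and sources of ideas}

The multiplicative version of the problem bounds the ratio of route-length to distance
for all pairs. It is studied by Aldous and Lando \cite{AL} and in the theory of Steiner
spanners \cite{BT,LS}. Lower bounds there also exploit the near-parallelism of efficient
routes. Aldous and Lando prove that their limits exist by extracting small networks
from large ones, as we do in Section~\ref{sec:extract} with a different scaling.

Marking a tour at regular intervals, as in Section~\ref{sec:upper}, is familiar from
shallow-light trees \cite{KRY}. Lemma~\ref{lem:crowded} is an elementary instance of the
separation of high and low frequencies used by Guth, Solomon and Wang \cite{GSW}. The
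average over directions in Lemma~\ref{lem:tube} follows Kaufman \cite{Kaufman}. The
functional $\J$ is analogous to Zador's formula for optimal quantisation \cite{Zador}.

\subsection{Open questions}

We have not evaluated $C_*$ or $C_{\mathrm u}$.

Random cities are equidistributed in probability at any scale tending to infinity
\cite{AK}. So Theorem~\ref{thm:limit}(b) applies to them in probability, with a fixed
$\lambda_0>0$. Its two bounds agree as $\eps\to\infty$, but we have not shown that
$\opt(\config,\eps)/\log n$ converges for random cities and fixed $\eps$.

Finally, our bounds for random cities do not match when $\eps=o(1/\log n)$. Matching
them seems to require knowing how far a random Steiner tree is from being a maze.

\end{document}
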